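# Global Attraction to the Spike in the One-Dimensional Nonlocal Gierer–Meinhardt Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$u_t=u_{xx}-u+\big(\|w\|_r/\|u\|_r\big)^{\gamma(p-1)}u^p\quad\text{on }\mathbb R,$$
where $p,r,\gamma>1$ and $w$ is the ground state of $w''-w+w^p=0$. Its linearization at $w$ is the standard nonlocal eigenvalue problem (NLEP) of spike stability theory. We prove that if $r\ge(p+3)/2$ or $r=p$, then for every $\gamma>1$, every solution with nonnegative, nonzero, compactly supported initial data converges to a single translate of $w$. This includes the classical Gierer–Meinhardt exponents. The same holds for every $r>(p-1)/2$ when $\gamma$ is close to $1$. Apart from its endpoint, this is the whole range of $r$ in which the spike is linearly stable for such $\gamma$. The proof uses no variational structure. Its key ingredient is a maximum principle for the slope of the solution relative to the ground state, which leads to a Liouville theorem for entire solutions.

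## 1. Introduction

Spikes are the basic localized patterns of activator–inhibitor systems. In the Gierer–Meinhardt model [4], the activator $u$ and the inhibitor $v$ have kinetics $-u+u^p/v^{q_1}$ and $-v+u^r/v^{s_1}$. If the inhibitor diffuses and reacts instantaneously, it becomes a function of $\int u^r$; see [5, 7]. On the scale of a spike, and after multiplying $u$ by a constant, one obtains
$$u_t=u_{xx}-u+a(t)u^p,\qquad a(t)=\left(\frac{\|w\|_r}{\|u(\cdot,t)\|_r}\right)^{\gamma(p-1)},\qquad x\in\mathbb R. \tag{1.1}$$
Here $p,r>1$, $\gamma=q_1r/((p-1)(s_1+1))$, and
$$w(x)=\Big(\frac{p+1}2\Big)^{1/(p-1)}\operatorname{sech}^{2/(p-1)}\Big(\frac{p-1}2x\Big).$$
The classical model has $p=r=\gamma=2$. Linearizing (1.1) at $w$ gives the NLEP
$$\phi''-\phi+pw^{p-1}\phi-\gamma(p-1)\frac{\int w^{r-1}\phi}{\int w^r}\,w^p=\lambda\phi. \tag{1.2}$$

The spectrum of (1.2) was long understood only for special exponents; see Wei [12] and the monograph [13]. Chi, Kong and Wei [2] recently classified it. On even functions, the spike is strictly spectrally stable for all $\gamma>1$ exactly when $r\ge(p-1)/2$. For $r<(p-1)/2$ it has two unstable eigenvalues when $\gamma>1$ is close to $1$. They also showed that the stability region in the complex $\gamma$-plane changes shape at $r=(p+3)/2$.

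Spectral stability concerns solutions that start near a spike. The question behind the model is whether a spike forms from arbitrary data, and much less is known about it. Equation (1.1) has no comparison principle, and its usual energy is a Lyapunov functional only for $r=p+1$. In that case, Kavallaris and Suzuki [7] proved on bounded domains, under further restrictions, that solutions approach the set of steady states. A gradient structure also underlies the convergence results for the $L^2$-norm preserving heat flow in [1]. For other exponents, the large-data results concern global existence and blow-up [3, 7, 9]. We know of no earlier result giving convergence to a spike from large data for (1.1) without a variational structure.

This paper proves such a result. The main difficulty is that the feedback through $a(t)$ is oscillatory, so periodic or more complicated motions of large amplitude must be excluded. We write a single-peaked solution as $u=h(t)\,w(y(x,t))$ and show that the slope $y_x$ obeys a maximum principle. Two sharp integral inequalities then determine the amplitude.

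### 1.1. Main results

An initial datum is *admissible* if it is continuous, nonnegative, compactly supported and not identically zero. No symmetry or smallness is assumed.

**Definition 1.1.** A *localized entire solution* is a positive classical solution of (1.1) on $\mathbb R\times\mathbb R$ that is even in $x$, nonincreasing for $x>0$, and satisfies
$$u(x,t)\le Ce^{-\delta_0|x|},\qquad \|u(\cdot,t)\|_r\ge C^{-1}\tag{1.3}$$
for some constants $C,\delta_0>0$.

**Theorem 1.1.** *Let $p,r,\gamma>1$ and $r>(p-1)/2$. Then every solution of (1.1) with admissible initial datum is global and satisfies (1.3) for $t\ge1$. Moreover, there is $\gamma_0(p,r)>1$ with the following property. Suppose that one of these conditions holds:*

*(i) $r\ge(p+3)/2$;*

*(ii) $r=p$;*

*(iii) $r<(p+3)/2$ and*
$$\max\{1,(p-1)(\gamma-1)\}\left[\frac{r(p-1)(p+3-2r)}{2r+p-1}+(r-p)_+\right]<2r-p+1;$$

*(iv) $\gamma<\gamma_0(p,r)$.*

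*Then $w$ is the only localized entire solution, and for every admissible initial datum there is $x_0\in\mathbb R$ such that*
$$\|u(\cdot,t)-w(\cdot-x_0)\|_{L^1\cap L^\infty}\to0\qquad\text{as }t\to\infty.$$

**Remark 1.1.** Both exponents singled out by the linear theory of [2] reappear. Parts (i) and (ii) hold for every $\gamma>1$, and part (iv) reaches the linear threshold $r=(p-1)/2$. The theorem does not cover the line $r=(p-1)/2$, or large $\gamma$ when $(p-1)/2<r<(p+3)/2$ and $r\ne p$. We leave these cases open.

Condition (iii) gives simple explicit ranges.

**Corollary 1.2.** *The conclusions of Theorem 1.1 hold in each of the following cases:*

*(a) $r\ge p$ and $1<\gamma\le(p+3)/(p-1)$;*

*(b) $1<p\le2$, $r>1$ is arbitrary, and $1<\gamma\le p/(p-1)$.*

Several ideas in the proof have classical antecedents. Comparing the slopes of two profiles at equal levels goes back to Kolmogorov, Petrovskii and Piskunov [8]. Lemma 4.4 is a form of the sharp inequality of Sz.-Nagy [11]. Lemma 5.1 adapts Kaplan's convexity argument [6]. In (iii) we estimate the extreme values of an entire solution by each other, as Wright [14] did for a delay equation.

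## 2. Preliminaries: Averages of the Ground State

Throughout, $p,r,\gamma>1$ and $r>(p-1)/2$. Set
$$m=\frac{p-1}2,\quad \vartheta=\frac mr<1,\quad \kappa=2m(\gamma-1),\quad c=\frac{m(r-1)}{r+m},\quad \eta=\frac{m(m+2-r)}{r+m}.$$
Then
$$1+c=\frac{(m+1)r}{r+m},\qquad (1+c)\vartheta=\eta+c,\qquad (1+c)(1-\vartheta)=1-\eta. \tag{2.1}$$
Condition (i) says that $\eta\le0$. The letter $C$ denotes positive constants that may change from line to line.

With $\tau(y)=\tanh my$ and $Z=1-\tau^2$, we have
$$w'=-\tau w,\qquad w^{2m}=(m+1)Z,\qquad \tau'=mZ.$$
For $s\ge1$, define the average
$$\mathbb E_sf=\int_0^\infty fw^s\,dy\Big/\int_0^\infty w^s\,dy.$$
Integrating $(w^s\tau)'=w^s(mZ-s\tau^2)$ gives
$$\mathbb E_s[\tau^2]=\frac m{s+m},\qquad \mathbb E_s[Zf]=\frac s{s+m}\,\mathbb E_{s+2m}f. \tag{2.2}$$

**Lemma 2.1.** *Let $1\le s<s'$. If $0<\lambda(y)\le1$, then $(\mathbb E_s\lambda)^{1/s}\le(\mathbb E_{s'}\lambda)^{1/s'}$. If $\lambda\ge1$ is bounded, the reverse inequality holds.*

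*Proof.* Let $I_s(y)=\int_y^\infty w^s$. The substitution $\phi=\log(w(y)/w(y'))$ gives
$$\frac{sI_s(y)}{w(y)^s}=\int_0^\infty se^{-s\phi}\frac{d\phi}{\tau(y')}. \tag{2.3}$$
Since $1/\tau(y')$ decreases with $\phi$, this expression increases with $s$. Logarithmic differentiation then shows that $I_s^{1/s}/I_{s'}^{1/s'}$ is nonincreasing in $y$. This proves the first assertion for $\chi=\mathbf 1_{(y_0,\infty)}$ in place of $\lambda$.

For general $\lambda\le1$, choose $y_0$ with $\mathbb E_s\chi=\mathbb E_s\lambda$. Since $(\lambda-\chi)(w^{s'-s}-w(y_0)^{s'-s})\ge0$, we get $\mathbb E_{s'}\lambda\ge\mathbb E_{s'}\chi$, and the first assertion follows.

By the monotonicity of (2.3) at $y=0$ and $w\le w(0)$, we have $w^{s'}/(s'I_{s'}(0))\le w^s/(sI_s(0))$. Hence, for $\lambda\ge1$,
$$\mathbb E_{s'}\lambda\le1+\frac{s'}s(\mathbb E_s\lambda-1)\le(\mathbb E_s\lambda)^{s'/s}.\qquad\square$$

We also use the following special case of Poláčik's asymptotic symmetry theorem.

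**Lemma 2.2** ([10]). *Let $a$ be bounded and continuous on $[0,\infty)$, and let $u$ be a bounded positive solution of $u_t=u_{xx}-u+a(t)u^p$. Assume that $u\to0$ as $|x|\to\infty$ uniformly in $t$, and that $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty>0$. Then there is $x_0\in\mathbb R$ such that every uniform limit of $u(\cdot,t_n)$, $t_n\to\infty$, is even about $x_0$ and decreasing for $x>x_0$.*

## 3. A Priori Bounds and Reduction to Entire Solutions

For a solution of (1.1), put
$$N_s(t)=\frac{\|u(\cdot,t)\|_s}{\|w\|_s},\qquad N=N_r,\qquad b=\log(aN^{2m})=-\kappa\log N.$$
The nonlinearity is locally Lipschitz on $(L^1\cap C_0)\setminus\{0\}$. So an admissible datum $u_0$ generates a unique local solution, which is positive and classical for $t>0$. It can be continued as long as $a$ and $\|u\|_\infty$ stay bounded. Integrating (1.1) against $1$ and $u^{r-1}$, and using $\int w^p=\int w$, we obtain
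$$\dot N_1=aN_p^p-N_1,\qquad \frac{\dot N}N=\nu-1,\qquad \nu:=\frac{a\int u^{r+2m}-(r-1)\int u^{r-2}u_x^2}{\int u^r}. \tag{3.1}$$
In this section $u_0$ is admissible and supported in $[-R,R]$, and constants may depend on $u_0$.

**Lemma 3.1.** *The solution is global and $N$ is bounded above. If $a$ is bounded on $[0,\infty)$, then so is $u$.*

*Proof.* Let $v=(u/\|u\|_r)^{r/2}$. Then $\|v\|_2=1$ and $\|v\|_\infty^2\le\|v_x\|_2$, so
$$\nu\le Ce^b\|v_x\|_2^{2\vartheta}-\frac{4(r-1)}{r^2}\|v_x\|_2^2\le CN^{-\kappa/(1-\vartheta)}.$$
By (3.1), $N$ is bounded above.

Suppose $a\le\bar a$ on $[0,T)$. Let $t<T$ be a time at which $H:=\|u(t)\|_\infty=\max_{s\le t}\|u(s)\|_\infty$, and set $d=1/(2\bar aH^{2m})$. Duhamel's formula on $[(t-d)_+,t]$ gives $H\le\|u_0\|_\infty+H/2$ if $t\le d$. Otherwise it gives
$$H\le Cd^{-1/(2r)}+H/2\le C\bar a^{1/(2r)}H^\vartheta+H/2.$$
Since $\vartheta<1$, this bounds $u$ in terms of $\bar a$. Finally, $u\ge e^{-t}e^{t\partial_x^2}u_0$, so $a$ is bounded on bounded time intervals and the solution is global. $\square$

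To exclude spreading and collapse, fix $\sigma\in(1/\gamma,1)$, and then $k>0$ so small that
$$2m\sigma(1+k^2)<2m-k^2-pk/2. \tag{3.2}$$
Let $\psi=\operatorname{sech}kx$ and $\Theta(t)=\int u\psi\,dx$. Then $\Theta\le CN\le C$. Since $\psi''\ge-k^2\psi$,
$$\dot\Theta\ge-(1+k^2)\Theta+a\int u^p\psi\,dx. \tag{3.3}$$

**Lemma 3.2.** *There is $\delta_0>0$ such that $u(x,t)\le C\Theta(t)^\sigma e^{-\delta_0|x|}$ for $|x|\ge R+1$ and $t\ge1$.*

*Proof.* It suffices to treat $x>0$. For $\xi\ge R$, the maximum principle gives $u(2\xi-x,t)\ge u(x,t)$ on $x\ge\xi$. Hence $u_x\le0$ for $x\ge R$. The function $\Gamma=-2tu_x-(x-R)u$ satisfies
$$\Gamma_t-\Gamma_{xx}+(1-pau^{p-1})\Gamma=(p-1)(x-R)au^p\ge0\qquad(x>R).$$
It is nonnegative at $x=R$, vanishes at $t=0$, and grows at most linearly in $x$. Thus $\Gamma\ge0$.

Consequently $z=-u_x/u^p$ is positive for $x>R$, and $z(x,1)\ge\frac12u(x,1)^{-2m}$ for $x\ge R+1$. We have $(u^{-2m})_x=2mz$, and $z$ solves an equation that does not contain $a$:
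$$z_t=z_{xx}-2pu^{2m}zz_x+2mp\,u^{4m}z^3+2mz. \tag{3.4}$$

Suppose that, for some $\xi\ge R+1$ and $B>0$,
$$u(x,t)^{-2m}\ge B\,\Theta(t)^{-2m\sigma}\qquad(x\ge\xi,\ t\ge1). \tag{3.5}$$
Put $\epsilon(t)=\frac14B\,\Theta^{-2m\sigma}$. We claim that $z>\epsilon(t)\sin k(x-\xi)$ on $[\xi,\xi+\pi/k]\times[1,\infty)$. This holds on the parabolic boundary. At a first contact point, (3.3) gives $z_t\le2m\sigma(1+k^2)z$. At the same point $z_{xx}\ge-k^2z$ and $u^{2m}|z_x|\le k/4$, so (3.4) gives $z_t\ge(2m-k^2-pk/2)z$. This contradicts (3.2) and proves the claim.

Integrating the claim in $x$, and using $u_x\le 0$, shows that (3.5) holds with $(\xi,B)$ replaced by $(\xi+\pi/k,(1+m/k)B)$. It holds for $\xi=R+1$ and some $B$, because $u(R+1,t)\le\int_R^{R+1}u\le C\Theta\le C\Theta^\sigma$. Induction completes the proof. $\square$

**Lemma 3.3.** *The bounds (1.3) hold for $t\ge1$. Moreover, there is $x_0$ such that, for every sequence $t_n\to\infty$, a subsequence of $u(x_0+\cdot,t_n+\cdot)$ converges locally uniformly to a localized entire solution.*

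*Proof.* We first show that $\inf_{t\ge1}\Theta>0$. Otherwise there are $t_n\to\infty$ with $\Theta_n:=\Theta(t_n)=\min_{[1,t_n]}\Theta\to0$. On $I_n=[t_n-1,t_n]$, (3.3) gives
$$\Theta_n\le\Theta\le C\Theta_n,\qquad \int_{I_n}a\int u^p\psi\,dx\,dt\le C\Theta_n. \tag{3.6}$$
For $|x|\le R+1$ and $0<s\le1$, the heat kernel at $(x-x',s)$ is at most $Cs^{-1/2}\psi(x')$. Duhamel's formula from time $t_n-1$ and (3.6) therefore yield
$$\int_{I_n}\max_{|x|\le R+1}u(x,t)\,dt\le C\Theta_n.$$
Together with Lemma 3.2, this gives $\int_{I_n}N\,dt\le C\Theta_n^\sigma$. By Jensen's inequality,
$$\int_{I_n}a\,dt\ge C^{-1}\Theta_n^{-2m\gamma\sigma},\qquad \int u^p\psi\,dx\ge C^{-1}\Theta_n^p\quad\text{on }I_n.$$
Now (3.6) implies $\Theta_n^{2m(1-\gamma\sigma)}\le C$, which is impossible since $\gamma\sigma>1$.

Hence $N\ge C^{-1}$ and $a$ is bounded. Lemmas 3.1 and 3.2 give (1.3). Take $x_0$ from Lemma 2.2. Parabolic estimates provide a convergent subsequence, and (1.3) allows us to pass to the limit in $a(t)$. The limit is positive by the strong maximum principle, and is even and monotone by Lemma 2.2. $\square$

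## 4. Slope Estimates and Moment Inequalities

Fix a localized entire solution, and let $\mathcal H$ be the closure of its time translates in $C^{2,1}_{\rm loc}$. By parabolic estimates, $\mathcal H$ is compact. Its elements are localized entire solutions with common constants in (1.3), and they satisfy (3.1). Each integral functional used below is continuous on $\mathcal H$. It therefore attains its maximum and minimum over all elements and times, and its time derivative vanishes there. We denote these extreme values by an overline and an underline.

For $u\in\mathcal H$, define $h$ and $y$ by
$$h(t)=\frac{u(0,t)}{w(0)},\qquad u(x,t)=h(t)\,w(y(x,t)),\qquad \operatorname{sgn}y=\operatorname{sgn}x,$$
and set
$$q=y_x,\qquad q_0(t)=q(0,t),\qquad \zeta=\log q^2,\qquad \beta=ah^{2m}.$$
For $u=w$ we have $q\equiv\beta\equiv1$. The functions $\tau$ and $Z$ are evaluated at $y(x,t)$. Inside $\mathbb E_s$, functions of $x$ are regarded as functions of $y$. Changing variables gives
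$$N_s^s=h^s\,\mathbb E_s[1/q],\qquad \beta=e^b\big(\mathbb E_r[1/q]\big)^{-2\vartheta}. \tag{4.1}$$

**Lemma 4.1.** *The function $\zeta$ is even and smooth in $x$, and is bounded uniformly on $\mathcal H$. For $x\ne0$,*
$$\zeta_t=\zeta_{xx}+\frac{\zeta_x^2}2+2q\Big(\frac{mZ}\tau-\tau\Big)\zeta_x+2mZ\Big[(m+1)(\beta-q^2)-m\frac{q^2-q_0^2}{\tau^2}\Big], \tag{4.2}$$
*while at $x=0$,*
$$\zeta_t=2\zeta_{xx}+2m(m+1)(\beta-q^2). \tag{4.3}$$

*Proof.* The strong maximum principle and Hopf's lemma give $u_x<0$ for $x>0$ and $u_{xx}(0,t)<0$. Thus
$$\sinh^2(my)=\big(u(0,t)/u(x,t)\big)^{2m}-1$$
is $x^2$ times a positive even function that is smooth in $x$. It follows that $y$ is odd and smooth in $x$, that its $x$-derivatives are $C^1$ in $t$, and that $q=-u_x/(\tau u)>0$. By compactness, $C^{-1}\le q\le C$ for $|x|\le1$, and $\tau\ge C^{-1}$ for $x\ge1$.

Let $U(x)=\sup_tu(x,t)$. Duhamel's formula from $t=-\infty$ gives $U\le Ce^{-|\cdot|}*U^p$. This improves a decay rate $\delta_0$ to $\min\{p\delta_0,1\}$ whenever $p\delta_0\ne1$. The exceptional value is avoided by decreasing $\delta_0$ slightly. After finitely many steps $u\le Ce^{-|x|}$, and interior estimates give $|u_x|\le Ce^{-|x|}$.

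On $x>1$, the function $-u_x$ is a bounded entire supersolution of $z_t=z_{xx}-z$, and it is bounded below by a positive constant at $x=1$. Hence $-u_x\ge C^{-1}e^{-x}$, and by integration $u\ge C^{-1}e^{-x}$. Thus $\zeta$ is bounded.

Substituting $u=hw(y)$ into (1.1), we find
$$\frac{\dot h}h-\tau y_t=\big((m+1)\tau^2-m\big)q^2-\tau q_x-1+(m+1)\beta(1-\tau^2).$$
Subtracting the value at $x=0$ gives
$$y_t=q_x+m\frac{q^2-q_0^2}\tau+(m+1)(\beta-q^2)\tau.$$
Differentiation in $x$, with $\tau_x=mZq$, yields (4.2). Letting $x\to0$ yields (4.3). $\square$

The last term of (4.2) is nonlocal, but it has the favorable sign at an extremum of $\zeta$. The term containing $\beta$ is contractive because $\vartheta<1$. The next lemma makes this precise.

**Lemma 4.2.** *Suppose $|\zeta|\le K$ and $|b|\le(1-\vartheta)K$. There is $\delta\in(0,\frac12e^{-K/2}]$, depending only on $p$, $r$ and $K$, with the following property. Let $\zeta_*$ and $\Omega$ be constants with $|\zeta_*|\le K$ and $\Omega>\sup|\zeta-\zeta_*|$, and choose a sign. If $\pm\big(b-(1-\vartheta)\zeta_*\big)\le0$ on $[t_0,t_1]$, then*
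$$\pm(\zeta-\zeta_*)<\Psi(x,t):=\Omega\,e^{-\delta^2(t-t_0)}\cosh\delta x\qquad\text{on }\mathbb R\times[t_0,t_1].$$

*Proof.* The inequality holds at $t_0$ and for large $|x|$. If it fails, there is a first contact point $(x,t)$ with $x\ge0$. Write $\Psi_1=\Psi(x,t)$ and $\Psi_0=\Psi(0,t)$. Then $\Psi_0\le\Psi_1\le2K$, and therefore
$$\pm(q^2-q_0^2)\ge0\quad\text{at }(x,t). \tag{4.4}$$

By (4.1), $\log\beta=b+\vartheta\mathcal A(\zeta)$, where $\mathcal A(\zeta)=-2\log\mathbb E_re^{-\zeta/2}$. In particular $|\log\beta|\le K$. The map $\mathcal A$ is monotone and fixes constants. On $\{|\zeta|\le K\}$ it is Lipschitz for the norm $\mathbb E_r|\cdot|$.

Let $\tilde\zeta=\min\{\zeta,\zeta_*+\Psi_0\}$ for the upper sign, and $\tilde\zeta=\max\{\zeta,\zeta_*-\Psi_0\}$ for the lower sign. Since $q\ge e^{-K/2}$,
$$\mathbb E_r|\zeta-\tilde\zeta|\le\Psi_0\,\mathbb E_r\big[\cosh(\delta e^{K/2}y)-1\big]\le C\delta^2\Psi_0.$$
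For small $\delta$, it follows that
$$\pm(\log\beta-\zeta_*)\le\vartheta(1+C\delta^2)\Psi_0\le\frac{1+\vartheta}2\Psi_1.$$
Since $\pm(\log q^2-\zeta_*)=\Psi_1$ at the contact point, we obtain there
$$\pm2m(m+1)(\beta-q^2)\le-c_0\Psi_1,\qquad c_0:=m(m+1)(1-\vartheta)e^{-K}. \tag{4.5}$$
At this point we also have
$$\pm\zeta_t\ge-\delta^2\Psi_1,\qquad \pm\zeta_x=\delta\tanh(\delta x)\Psi_1,\qquad \pm\zeta_{xx}\le\delta^2\Psi_1.$$

If $x=0$, then (4.3) gives $c_0\le3\delta^2$, which is false for small $\delta$.

If $x>0$, then (4.2), (4.4) and (4.5) give
$$c_0Z\le(K+2)\delta^2+2q\delta\tanh(\delta x)\Big(\frac{mZ}\tau-\tau\Big).$$
For $\delta\le me^{-K/2}$ we have $\tanh\delta x\le\tau$. Hence, for small $\delta$,
$$\frac{c_0}2Z+2q\delta\tau\tanh(\delta x)\le(K+2)\delta^2. \tag{4.6}$$
Choose $X\ge1$ with $e^{-K/2}\tanh(me^{-K/2})X>K+2$, and require $\delta X\le1$. If $x\ge X$, then $\tanh\delta x\ge\delta X/2$, and the second term in (4.6) exceeds the right side. If $x\le X$, then $Z\ge\operatorname{sech}^2(me^{K/2}X)$, and the first term exceeds it for small $\delta$. Thus there is no contact point. $\square$

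Define
$$\mu_-=\overline N^{\,-\kappa/(1-\vartheta)},\qquad \mu_+=\underline N^{\,-\kappa/(1-\vartheta)},\qquad \rho=\mu_+/\mu_-\ge1.$$
Then $\mu_-^{1-\vartheta}\le e^b\le\mu_+^{1-\vartheta}$ on $\mathcal H$.

**Corollary 4.3.** *On $\mathcal H$, both $q^2$ and $\beta$ take values in $[\mu_-,\mu_+]$. Moreover, for $1\le s\le s'$,*
$$\mu_-^{(1/s-1/s')/2}\le\frac{N_{s'}}{N_s}\le\mu_+^{(1/s-1/s')/2}. \tag{4.7}$$

*Proof.* Apply Lemma 4.2 with $\zeta_*=\log\mu_\pm$ and let $t_0\to-\infty$. This bounds $q^2$, and (4.1) then bounds $\beta$. For (4.7), use (4.1) and Lemma 2.1 with $\lambda=\mu_\mp^{1/2}/q$. $\square$

We next estimate the growth rate $\nu$ in (3.1). Set
$$L=\mathbb E_r[1/q],\qquad A=\mathbb E_{r+2m}[1/q],\qquad D=\frac{\mathbb E_r[\tau^2/q]}{\mathbb E_r[\tau^2]},\qquad Q=\frac1{LD}.$$
By Corollary 4.3, $\mu_-\le Q\le\mu_+$.

**Lemma 4.4.** *We have*
$$\nu\le(1+c)e^bAL^{-1-2\vartheta}-cQ\le(1+c)e^bQ^\vartheta-cQ\le e^{(1+c)b}Q^\eta. \tag{4.8}$$
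*In particular, wherever $N=\overline N$,*
$$1/\mu_-\le(Q/\mu_-)^\eta. \tag{4.9}$$

*Proof.* Since $au^{2m}=(m+1)\beta Z$ and $u_x=-\tau qu$,
$$\nu=\frac{(m+1)\beta\,\mathbb E_r[Z/q]-(r-1)\mathbb E_r[\tau^2q]}L.$$
By Cauchy–Schwarz, $\mathbb E_r[\tau^2q]\ge\mathbb E_r[\tau^2]/D$. Together with (2.1), (2.2) and (4.1), this gives the first inequality in (4.8).

By (2.2), $(r+m)L=rA+mD$. The arithmetic–geometric mean inequality gives
$$A\le L^{1+\vartheta}D^{-\vartheta}, \tag{4.10}$$
which is the second inequality. The third is the same mean inequality for $e^{(1+c)b}Q^\eta$ and $Q$, with weights $1/(1+c)$ and $c/(1+c)$.

Where $N=\overline N$, we have $\nu=1$ and, by (2.1), $e^{(1+c)b}=\mu_-^{1-\eta}$. This proves (4.9). $\square$

## 5. Analysis of Entire Solutions

We first show that a one-sided bound on $N$ already forces $u=w$.

**Lemma 5.1.** *If $\mu_-\ge1$, then $\mathcal H=\{w\}$.*

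*Proof.* Let $J=\int_0^\infty u|w'|\,dx$ and $\alpha=N^\gamma$, so that $a=\alpha^{1-p}$. On $(0,\infty)$, the function $g=|w'|$ satisfies
$$g''-g=-pw^{p-1}g,\qquad g(0)=0,\qquad g'(0)=mw(0),\qquad \int_0^\infty gw^p=\frac{w(0)^2}2.$$
Two integrations by parts give
$$\dot J=mw(0)^2(h-\alpha)+\alpha\int_0^\infty g\Big[\Big(\frac u\alpha\Big)^p-pw^{p-1}\frac u\alpha+(p-1)w^p\Big]dx.$$
The first term is nonnegative because $(h/\alpha)^{2m}=\beta\ge\mu_-\ge1$. By strict convexity, the second is nonnegative and vanishes only if $u=\alpha w$. In that case $N=\alpha=N^\gamma$, so $u=w$.

Thus $u=w$ whenever $\dot J=0$. This applies at both the maximum and the minimum of $J$, so $J$ is constant on $\mathcal H$. Hence $\dot J\equiv0$ and $u\equiv w$. $\square$

When $\eta\le0$, this lemma and (4.9) are enough. When $\eta>0$, we also need to limit how narrow the solution can become. This information comes from the first identity in (3.1). Put
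$$\omega=\frac{(r-p)_+}{2r},\qquad M=\mu_-^{(1-1/r)/2}\,\frac{N_1}{\overline N}.$$

**Lemma 5.2.** *We have*
$$\rho^{(1-\vartheta)/\max\{1,\kappa\}-\omega}\le1/\mu_-. \tag{5.1}$$
*If $r=p$ and $\kappa\ge1$, then $M\ge\mu_-$ on $\mathcal H$.*

*Proof.* Let $n=\underline N/\overline N=\rho^{-(1-\vartheta)/\kappa}$. At a minimum of $N_1$, (3.1) gives $\underline N_1=N^{1-\kappa}(N_p/N)^p$. The definition of $\mu_-$ and (4.7) give, respectively,
$$N^{1-\kappa}\ge\overline N\mu_-^{1-\vartheta}n^{(1-\kappa)_+},\qquad (N_p/N)^p\ge\mu_-^{(p/r-1)/2}\rho^{-\omega}.$$
Consequently,
$$M\ge\mu_-\rho^{-\omega}n^{(1-\kappa)_+}\qquad\text{on }\mathcal H.$$
This proves the second assertion. By (4.7), we also have $M\le N/\overline N$. Evaluating both bounds at a minimum of $N$ gives $n^{\min\{1,\kappa\}}\ge\mu_-\rho^{-\omega}$, which is (5.1). $\square$

The next inequality handles arbitrarily large $\gamma$ when $r=p$.

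**Lemma 5.3.** *Let $r=p\in(1,3)$ and $0<\lambda(y)\le1$. Set*
$$H=(\mathbb E_p\lambda)^{-1/p},\qquad \hat A=\mathbb E_{p+2m}\lambda,\qquad \hat D=\frac{\mathbb E_p[\tau^2\lambda]}{\mathbb E_p[\tau^2]},\qquad \hat\nu=(1+c)\hat AH^{p+2m}-\frac{cH^p}{\hat D}.$$
*If $\hat\nu>1$, then $\hat\nu\,H\,\mathbb E_1\lambda<1$.*

*Proof.* Here $0<m<1$ and $c=2m^2/(1+3m)$. Also $H>1$, since $H=1$ would give $\lambda=1$ almost everywhere and $\hat\nu=1$.

**Step 1: A bound on $H$.** The function $f(s)=(1+c)s^\vartheta-cs$ is concave, and $f(1)=1$. As in (4.10), $f(H^p/\hat D)\ge\hat\nu>1$. Since $\hat D\le1$, concavity gives $f(H^p)>1$. Using also that $\sinh s/s$ increases, we obtain
$$\frac pmH^{(m+1)/2}\le\frac{H^p-1}{H^m-1}<\frac{1+c}c=\frac pm\,j,\qquad j:=\frac{m+1}{2m}.$$
By Bernoulli's inequality, $H<j\cdot j^{1-1/j}\le j^2-j+1$. With $d=1/m=2j-1$, this reads
$$\frac{1+H}2<\frac{d^2+7}8.$$

The function $(d^2+7)(3/4)^d$ equals $6$ at $d=1$. Its logarithmic derivative is $2d/(d^2+7)-\log(4/3)$, so its only interior local maximum lies in $(5.7,5.8)$. There its value is less than $(5.8^2+7)(3/4)^{5.7}<7.9$. Hence $((1+H)/2)^m<4/3$.

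By Jensen's inequality, the mean of $s^{-m}$ over $[1,H]$ therefore exceeds $3/4$. Equivalently,
$$H^{-m}>\frac{1+3m}{4H}+\frac{3(1-m)}4. \tag{5.2}$$

**Step 2: A variance estimate.** Write $\lambda_s=\mathbb E_s\lambda$, and define $V$ by $cV=\mathbb E_1[((m+1)Z-1)^2\lambda]$. By (2.2),
$$cV=(1+c)\hat A-2\lambda_p+\lambda_1\ge(1+c)\hat A-\lambda_p^2/\lambda_1.$$
Since $\lambda_p=H^{-p}$, it follows that
$$\hat\nu\le\frac1{H\lambda_1}+cH^p\Big(VH^{2m}-\frac1{\hat D}\Big). \tag{5.3}$$
Again by (2.2), $c\hat D=2m(m+1)\mathbb E_1[Z\tau^2\lambda]$. Hence
$$c(V+\hat D)=m^2\lambda_1+(1-m^2)\,\mathbb E_1[\tau^4\lambda].$$
For $\lambda\equiv1$ we have $V=\hat D=1$, so $(1-m^2)\mathbb E_1[\tau^4]=2c-m^2$. Lemma 2.1 gives $\lambda_1\le1/H$. Using $\lambda\le1$ and (5.2), we conclude that
$$\sqrt{V\hat D}\le\frac{V+\hat D}2\le\frac{1+3m}{4H}+\frac{3(1-m)}4<H^{-m}.$$
Thus the last term in (5.3) is negative. $\square$

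*Proof of Theorem 1.1.* Global existence and (1.3) were proved in Lemmas 3.1 and 3.3. To show that $w$ is the only localized entire solution, it suffices by Lemma 5.1 to exclude $\mu_-<1$. Assume that $\mu_-<1$, and choose $u\in\mathcal H$ with $N(0)=\overline N$. At $t=0$ we have $\nu=1$ and $e^b=\mu_-^{1-\vartheta}$, and (4.9) holds.

**The case (i).** Here $\eta\le0$ and $Q\ge\mu_-$. So (4.9) gives $1/\mu_-\le1$, a contradiction.

In the remaining cases we may assume $r<(p+3)/2$, that is, $\eta>0$.

**The case (iii).** By (4.9), $1<1/\mu_-\le\rho^\eta$, so $\rho>1$. Combining this with (5.1) gives
$$1-\vartheta\le\max\{1,\kappa\}(\eta+\omega).$$
After multiplication by $2r$, this is the negation of (iii).

For later use we note that
$$\text{(iii) holds whenever } p\le r<(p+3)/2 \text{ and } \kappa\le4. \tag{5.4}$$
Indeed, let $d=m+2-r\in(0,1-m]$. Then $2r(\eta+\omega)<2md+1-m-d$ and $2r(1-\vartheta)=4-2d$, so it suffices that $4m+2d-8md\ge0$. This expression is affine in $m\in[0,1-d]$, and its endpoint values $2d$ and $8d^2-10d+4$ are positive.

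**The case (ii).** Now $r=p<3$, and by (5.4) we may assume $\kappa\ge1$. At $t=0$, set $\lambda=\mu_-^{1/2}/q\le1$. In the notation of Lemma 5.3, the first inequality in (4.8) reads $1\le\mu_-\hat\nu$, and (4.1) gives $M=H\,\mathbb E_1\lambda$. Thus $\hat\nu>1$, and Lemma 5.2 yields
$$\hat\nu\,H\,\mathbb E_1\lambda\ge\hat\nu\mu_-\ge1.$$
This contradicts Lemma 5.3.

**The case (iv).** Let $\kappa\le1$. By (5.4) we may assume $r<p$, so $\omega=0$. In this part all constants depend only on $p$ and $r$. Put $E=-\log\mu_->0$.

At $t=0$, (4.8) gives $1\le(1+c)\mu_-^{1-\vartheta}Q^\vartheta-cQ\le C\mu_-$, so $E\le C$. By (5.1), $\log\rho\le E/(1-\vartheta)$. By Corollary 4.3, the constants $K$ and $\delta$ in Lemma 4.2 can therefore be chosen to depend only on $p$ and $r$.

By (4.8), $\nu\le\mu_+\le\rho\le1+CE$ at all times. Thus $\dot b=-\kappa(\nu-1)\ge-C\kappa E$. For any $T>0$, it follows that
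$$\frac{b(t)}{1-\vartheta}\le\zeta_*:=\min\{\log\mu_+,\ \log\mu_-+C\kappa TE\}\qquad(-T\le t\le0).$$
Lemma 4.2, with $\Omega=2E/(1-\vartheta)$, gives
$$\zeta(x,0)-\log\mu_-\le CE\big(\kappa T+e^{-\delta^2T}\cosh\delta x\big).$$
Here $\cosh\delta x\le\cosh(y/2)$, which has finite $\mathbb E_r$-average. By Jensen's inequality,
$$\log Q\le\frac12\mathbb E_r\zeta+\frac12\frac{\mathbb E_r[\tau^2\zeta]}{\mathbb E_r[\tau^2]}.$$
Together with (4.9), these estimates yield
$$E\le\eta\log(Q/\mu_-)\le CE\big(\kappa T+e^{-\delta^2T}\big).$$
Choosing first $T$ large and then $\kappa$ small gives a contradiction. This defines $\gamma_0(p,r)$.

**Convergence.** Let $u$ now be the solution with an admissible datum. By Lemma 3.3 and the Liouville property just proved, every sequence $t_n\to\infty$ has a subsequence along which $u(x_0+\cdot,t_n)\to w$ locally uniformly. The point $x_0$ does not depend on the sequence. By (1.3), $u(\cdot,t)\to w(\cdot-x_0)$ in $L^1\cap L^\infty$. $\square$

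*Proof of Corollary 1.2.* In (a) we have $\kappa\le4$, so (i) or (5.4) applies. In (b) we have $\kappa\le1$ and $m\le1/2$, and by (a) we may assume $r<p$. Condition (iii) then becomes
$$(m+1)r^2-m(m+2)r-m^2>0.$$
The left side equals $(1-2m)(1+m)\ge0$ at $r=1$ and is strictly increasing for $r\ge1$. $\square$
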